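\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts, times}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\half}{\tfrac{1}{2}}

\title[Joint moments of the Riemann zeta function]{A short proof of sharp upper bounds for joint moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curran and Heycock proved upper bounds of the conjectured order for joint moments of the Riemann zeta function and its derivatives with total exponent $2k$, unconditionally for $0\leq k\leq 2$ and on the Riemann hypothesis for $k>2$. We give a short, elementary deduction of their theorem from the bounds for the ordinary moments of zeta. One Fourier series expresses each derivative through values of zeta on the critical line, with rapidly decaying coefficients. The same argument covers every $k$, and it needs no twisted moment calculation and no moment estimate off the critical line.
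\end{abstract}

\maketitle

\section{Introduction}

We study mean values on the critical line of products of powers of the Riemann zeta function and its derivatives. For the first derivative, a conjecture originating with Keating and Snaith, Hughes, and Hall (see \cite{CH} for its history) predicts in particular that for $0\leq h\leq k$,
\begin{equation}\label{eq:conjecture}
\int_T^{2T}|\zeta(\half+it)|^{2k-2h}|\zeta'(\half+it)|^{2h}\,dt\sim C(k,h)\,T(\log T)^{k^2+2h}
\end{equation}
with a positive constant $C(k,h)$. For integer $h$, the cases $k=1$ and $k=2$ are theorems of Ingham \cite{Ingham} and Conrey \cite{Conrey}.

Much more is known about upper bounds. For the ordinary moments, with $k\geq0$ fixed and $T$ large, one has
\begin{equation}\label{eq:ordinary}
\int_T^{2T}|\zeta(\half+it)|^{2k}\,dt\ll_k T(\log T)^{k^2}.
\end{equation}
Heap, Radziwi{\l\l}, and Soundararajan \cite[Theorem 1]{HRS} proved this unconditionally for $0\leq k\leq2$, and Harper \cite[Theorem 1]{Harper} proved it for all $k\geq0$ on the Riemann hypothesis. Curran \cite{Curran} obtained the upper bound corresponding to \eqref{eq:conjecture} for $1\leq k\leq2$ and $0\leq h\leq1$. Curran and Heycock \cite[Theorem 1.1]{CH} then established the following general result, and the purpose of this note is to give a simpler proof of it. Here and below, a factor with exponent $0$ is read as $1$.

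\begin{theorem}[Curran--Heycock]\label{thm:main}
Let $n\geq1$ be an integer, and let $k,h_1,\dots,h_n\geq0$ be real numbers such that $h:=h_1+\dots+h_n\leq k$. If $k>2$, assume the Riemann hypothesis. Then for $T\geq2$,
\[
\J(T):=\int_T^{2T}|\zeta(\half+it)|^{2k-2h}\prod_{j=1}^n|\zeta^{(j)}(\half+it)|^{2h_j}\,dt
\ll_{k,n}T(\log T)^{k^2+2\sum_{j=1}^n jh_j}.
\]
\end{theorem}

\noindent
For $n=1$ this order of magnitude is correct, by the lower bound in \cite[Theorem 1.2]{CH}. That separate result already has a proof of a few lines, and we do not revisit it.

The case $h=0$ of Theorem \ref{thm:main} is \eqref{eq:ordinary}, which we take as known, just as \cite{CH} does. The problem is to pass from zeta to its derivatives. We do this by an unconditional inequality, valid for every $k$, whose proof uses no information about moments.

\begin{theorem}\label{thm:transfer}
Let $n\geq1$ be an integer, and let $k,h_1,\dots,h_n\geq0$ with $h=h_1+\dots+h_n\leq k$. Then, unconditionally, for $T\geq10$,
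\[
\J(T)\ll_{k,n}(\log T)^{2\sum_{j=1}^n jh_j}\left(T+\int_{T/2}^{4T}|\zeta(\half+it)|^{2k}\,dt\right).
\]
\end{theorem}

The original proof of Theorem \ref{thm:main} consists of two arguments. For $k\geq1/2$ it applies H\"older's inequality to Cauchy's integral formula, as in work of Milinovich \cite{Milinovich}. This produces moments off the critical line, which are reduced to \eqref{eq:ordinary} by the functional equation, Gabriel's convexity theorem, and an analytic approximation to the indicator function of a rectangle. That use of H\"older's inequality requires $2k\geq1$. To reach smaller $k$, Curran and Heycock carry out the method of \cite{HRS} for $\zeta^{(n)}$, with a decomposition of $[T,2T]$ into good and bad sets and a twisted fourth moment estimate for each derivative.

We avoid both arguments by replacing Cauchy's integral with a sum. Up to a bounded error, $(\log T)^{-j}\zeta^{(j)}(\half+it)$ is a linear combination of the values $\zeta(\half+it+im/\log T)$, $m\in\Z$, with coefficients decaying faster than any power of $m$. All of these points lie on the critical line. Moreover, a sum of non-negative terms dominates each of its terms. Together with the rapid decay, this trivial fact takes the place of H\"older's inequality, however small $k$ is. The only property of zeta needed for Theorem \ref{thm:transfer} is its classical approximation by a partial sum of its Dirichlet series.

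The tools are not new. Writing a derivative as a combination of translates is the approach to Bernstein's inequality of M.~Riesz \cite{Riesz} and Boas \cite{Boas}. Our Lemma \ref{lem:interpolation} follows the Fourier series proof of Boas's formula presented in \cite[Section 2]{QZ}, with the standard device of a smooth cutoff to improve the decay of the coefficients. Theorem \ref{thm:transfer} may thus be viewed as an analogue for zeta of Bernstein's inequality in $L^p$, which for trigonometric polynomials has long been known also for $0<p<1$ (see \cite{Ivanov, QZ}). The majorant in \eqref{eq:S} is a discrete relative of Peetre's maximal function \cite{Peetre}. The closest work on zeta that we know is that of Arguin, Ouimet, and Radziwi{\l\l} \cite[Proposition 2.7]{AOR} and Arguin, Bourgade, and Radziwi{\l\l} \cite[Lemmas 25--27]{ABR}. They use smoothed sampling formulae for Dirichlet polynomials, with exponents at least $1$, to discretise maxima over short intervals. Our contribution is the observation that such a formula for derivatives gives all of Theorem \ref{thm:main} at once, including the range $k<1/2$.

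\section{From Zeta to its Derivatives: Proof of Theorem \ref{thm:transfer}}

\subsection{Notation and two lemmas}
If $k=0$ then $\J(T)=T$, so we may suppose that $k>0$. Let $T\geq10$, and put
\[
L:=\log T>2,\qquad D(s):=\sum_{1\leq\ell\leq T}\ell^{-s}.
\]
The first lemma allows us to move between $\zeta$ and $D$. The second expresses the derivatives of $D$ in terms of its translates.

\begin{lemma}\label{lem:approximation}
For every integer $j\geq0$ and all $T/2\leq t\leq3T$,
\[
\zeta^{(j)}(\half+it)=D^{(j)}(\half+it)+O_j(1).
\]
\end{lemma}

\begin{proof}
The Hardy--Littlewood approximation \cite[Theorem 4.11]{Titchmarsh}, with $x=T$, $\sigma_0=1/4$ and $C=\pi/2$ in the notation used there, states that
\[
\zeta(s)=D(s)-\frac{T^{1-s}}{1-s}+O(T^{-\Re s})
\]
uniformly for $\Re s\geq1/4$ and $|\Im s|<4T$. On the closed disc of radius $1/4$ about $\half+it$ we have $\Re s\geq1/4$ and $T/4<\Im s<4T$. Hence $\zeta-D$ is holomorphic and $O(1)$ on this disc, and Cauchy's estimate bounds its $j$th derivative at the centre by $O_j(1)$.
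\end{proof}

\begin{lemma}\label{lem:interpolation}
For every integer $j\geq0$ there are numbers $c_j(m)$, $m\in\Z$, independent of $T$, such that $c_j(m)\ll_{j,A}(1+|m|)^{-A}$ for every $A>0$ and, for all complex $s$,
\begin{equation}\label{eq:interpolation}
L^{-j}D^{(j)}(s)=\sum_{m\in\Z}c_j(m)\,D(s+im/L).
\end{equation}
\end{lemma}

\begin{proof}
Fix an infinitely differentiable $2\pi$-periodic function that equals $(-x)^j$ on $[0,1]$, and write its Fourier series as $\sum_m c_j(m)e^{-imx}$. Repeated integration by parts gives the stated decay of the coefficients, so the series converges absolutely to the function. For $1\leq\ell\leq T$ the point $x=(\log\ell)/L$ lies in $[0,1]$, and therefore
\[
L^{-j}(-\log\ell)^j=\sum_{m\in\Z}c_j(m)\,\ell^{-im/L}.
\]
Multiply by $\ell^{-s}$ and sum over $\ell\leq T$.
\end{proof}

\subsection{Reduction to values on the critical line}
From now on, implied constants may depend on $k$ and $n$. Let $0\leq j\leq n$, and take $s=\half+it$ in \eqref{eq:interpolation}, where $T\leq t\leq2T$.

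Since $|D|\leq T$ on the critical line, the terms with $|m|>T$ contribute $\ll T\sum_{m>T}m^{-2}\ll1$. If $|m|\leq T$, then $t+m/L\in[T/2,3T]$, so Lemma \ref{lem:approximation} replaces $D$ by $\zeta$ in these terms with a total error $\ll\sum_m|c_j(m)|\ll1$. Applying the same lemma to the left-hand side, we obtain
\begin{equation}\label{eq:sampling}
L^{-j}\zeta^{(j)}(\half+it)=\sum_{|m|\leq T}c_j(m)\,\zeta(\half+it+im/L)+O(1).
\end{equation}

\subsection{One majorant for all derivatives}
Define
\begin{equation}\label{eq:S}
S(t):=1+\sum_{|m|\leq T}\frac{|\zeta(\half+it+im/L)|^{2k}}{(1+|m|)^2}.
\end{equation}
Each term on the right is at most $S(t)$. Thus $S(t)\geq1$, and
\[
|\zeta(\half+it+im/L)|\leq(1+|m|)^{1/k}S(t)^{1/(2k)}\qquad(|m|\leq T).
\]
Insert these two inequalities into \eqref{eq:sampling} and use the decay of $c_j(m)$ with $A=2+1/k$. For $0\leq j\leq n$ this gives
\begin{equation}\label{eq:pointwise}
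|\zeta^{(j)}(\half+it)|\ll L^jS(t)^{1/(2k)}\Big(1+\sum_{m\in\Z}|c_j(m)|(1+|m|)^{1/k}\Big)\ll L^jS(t)^{1/(2k)}.
\end{equation}
The exponents $2k-2h,2h_1,\dots,2h_n$ are non-negative and add up to $2k$. Raising the bounds \eqref{eq:pointwise} to these powers and multiplying them, we find that
\begin{equation}\label{eq:integrand}
|\zeta(\half+it)|^{2k-2h}\prod_{j=1}^n|\zeta^{(j)}(\half+it)|^{2h_j}\ll L^{2\sum_{j=1}^n jh_j}\,S(t)\qquad(T\leq t\leq2T).
\end{equation}
Every shift in \eqref{eq:S} satisfies $|m/L|\leq T/2$, and $\sum_{m\in\Z}(1+|m|)^{-2}<3$, so
\[
\int_T^{2T}S(t)\,dt\leq T+3\int_{T/2}^{4T}|\zeta(\half+it)|^{2k}\,dt.
\]
Integrating \eqref{eq:integrand} over $[T,2T]$ therefore proves Theorem \ref{thm:transfer}. \qed

\section{Upper Bounds: Proof of Theorem \ref{thm:main}}

The integrand of $\J(T)$ is continuous, so the assertion is trivial for bounded $T\geq2$ and we may suppose that $T$ is large. The bound \eqref{eq:ordinary} holds by \cite{HRS} if $k\leq2$, and by \cite{Harper} and the Riemann hypothesis if $k>2$. Applied to the intervals $[T/2,T]$, $[T,2T]$ and $[2T,4T]$, it yields
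\[
T+\int_{T/2}^{4T}|\zeta(\half+it)|^{2k}\,dt\ll_k T(\log T)^{k^2}.
\]
Substituting this into Theorem \ref{thm:transfer} gives Theorem \ref{thm:main}. \qed

\end{document}
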